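# The Circular Chromatic Number on Bounded-Treewidth Graphs: Irrational Circumferences and a Tight Exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

The circular chromatic number $\chi_c(G)$ is the smallest circumference of a circle on which the vertices of $G$ can be placed so that adjacent vertices are at distance at least $1$. It refines the chromatic number, which is fixed-parameter tractable in the treewidth. For $\chi_c$, dynamic programming over a tree decomposition of width $t$ takes time $n^{t+O(1)}$. We show that $\chi_c$ is unlikely to be fixed-parameter tractable, and that this simple algorithm has the optimal exponent.

1. Computing $\chi_c$ is W[$i$]-hard for every $i$ when parameterized by pathwidth. Under the Primal Pathwidth SETH, it cannot be done in time $f(t)\cdot n^{(1-\varepsilon)t+O(1)}$ for any $\varepsilon>0$. Both statements hold already for deciding $\chi_c(G)\le r$, where $r>2$ is any fixed irrational that is not a Liouville number and can be compared with fractions efficiently. This includes $\pi$ and all algebraic irrationals above $2$.
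2. On planar graphs, the circular chromatic number and the circular flow number are W[1]-hard parameterized by treewidth.
3. On general graphs, $\chi_c$ can be computed in time $2^{O(n\log\log n)}$, improving on $2^{O(n\log n)}$.

The lower bounds build on an idea of Hartmann and Marx: one fixed irrational number can supply all the large integers that a reduction needs. Our main tool is a gadget with $O(p)$ vertices and constant pathwidth that rotates a color by any prescribed amount, up to an error of $O(1/p)$.

## 1 Introduction

An *$r$-coloring* of a graph, for a real $r\ge2$, maps the vertices to a circle of circumference $r$ such that the ends of every edge are at distance at least $1$. The *circular chromatic number* $\chi_c(G)$ is the infimum of all $r$ for which $G$ has an $r$-coloring. Introduced by Vince [21], it has become a standard refinement of the chromatic number $\chi(G)$; see the survey of Zhu [22]. It is NP-hard to compute, even if $\chi(G)$ is known [10, 12].

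The chromatic number is fixed-parameter tractable in the treewidth, and it can be computed in time $2^n n^{O(1)}$ [2]. To our knowledge, it was open whether either type of running time is possible for $\chi_c$. We settle the first question in the negative and make progress on the second.

### 1.1 Bounded Treewidth

For fixed $r$, let $r$-Circular Coloring be the problem of deciding whether $\chi_c(G)\le r$.

**Rational circumferences.** A *$(p,q)$-coloring* is a map $g\colon V(G)\to\{0,\dots,p-1\}$ with $q\le|g(u)-g(v)|\le p-q$ for every edge $uv$.

**Theorem 1.1** (Vince [21], Bondy and Hell [5]; see [22]). *Let $G$ be a graph with $n$ vertices and at least one edge. Then $\chi_c(G)$ is a fraction with numerator at most $n$, and $G$ has an $r$-coloring if and only if $r\ge\chi_c(G)$. Further, $\chi_c(G)\le p/q$ if and only if $G$ has a $(p,q)$-coloring.*

Given a tree decomposition of width $t$, the usual dynamic program therefore solves $\frac pq$-Circular Coloring in time $p^t n^{O(1)}$. Trying all fractions with $p\le n$ computes $\chi_c$ in time $n^{t+O(1)}$.

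Okrasa and Rzążewski [17] studied the optimality of this dynamic program for homomorphisms to a fixed graph. Their gadgets are large powers of the target graph, so they do not cover the case that $p$ is polynomial in $n$. Another known route to hardness leads through List Coloring.

**Theorem 1.2** (Bodlaender et al. [3, 4]). *List Coloring is XNLP-complete parameterized by pathwidth, hence W[$i$]-hard for every $i$, and it is XALP-complete parameterized by treewidth.*

Here the lists let the input name many different colors. An instance of circular coloring is a bare graph, and if $r$ is bounded, its chromatic number is bounded as well. It is not obvious where many distinguishable colors could come from.

**Irrational circumferences.** We take the answer from recent work on $\delta$-Dispersion, which asks for many points at pairwise distance at least $\delta$ on a graph with edges of unit length.

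**Theorem 1.3** (Hartmann and Marx [11]). *For every rational $\delta$, $\delta$-Dispersion is fixed-parameter tractable in the treewidth. For a certain irrational $\delta\approx0.790085$, it is W[1]-hard parameterized by pathwidth.*

Their proof rests on two insights. An irrational constant contains arbitrarily large integers in its rational approximations, and these can be accessed at almost no cost in pathwidth. Moreover, if the reduction has some leeway, the approximation error does no harm. We apply both insights to coloring.

Call an irrational number *tame* if it is not a Liouville number and can be compared with a fraction $a/b$ in time polynomial in $|a|+b$. All real algebraic irrationals are tame, and so is $\pi$ [16].

**Theorem 1.4** (Section 4). *Let $r>2$ be tame. List Coloring reduces in polynomial time to $r$-Circular Coloring, with only an additive constant increase in pathwidth and treewidth. Hence, under fpt-reductions, $r$-Circular Coloring is XNLP-hard in the pathwidth, XALP-hard in the treewidth, and W[$i$]-hard for every $i$ in both.*

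We also determine the exponent, assuming the Primal Pathwidth SETH (PWSETH) of Lampis [14].

**Theorem 1.5** (Section 4). *Let $r>2$ be tame. Given a tree decomposition of width $t$, $r$-Circular Coloring can be solved in time $n^{t+O(1)}$. Assuming PWSETH, it cannot be solved in time $f(t)\cdot n^{(1-\varepsilon)t+O(1)}$ for any function $f$ and any $\varepsilon>0$, even if a path decomposition of width $t$ is given.*

Both theorems carry over to the computation of $\chi_c$. We do not classify the problem for Liouville numbers $r$.

A refutation of the Exponential Time Hypothesis, and thus of SETH, was announced in October 2026 [18]. We assume neither of them. PWSETH follows from the hypothesis that satisfiability of CNF formulas with unbounded clause length has no $(2-\varepsilon)^n$ algorithm, which the announcement leaves standing; see the discussion in [9].

Hartmann and Marx access their constant through subdivision and translation identities that are specific to their problems. Our mechanism is a walk around the circle. After $j$ steps of length exactly $1$ we arrive at $j\bmod r$, and these points are dense. However, an edge has no direction and bounds the length of a step only from below. We first build a directed step of length between $1$ and $1+c$, for a small constant $c$. After each step, a test of constant size compares the current point with the starting point, which keeps the slack from accumulating. Two opposite walks then determine a rotation almost exactly.

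Combining sets of color differences by series and parallel composition is a known technique. Pan and Zhu [19] used it along Farey sequences, and our Lemma 3.2 is in the spirit of their constructions. Esperet, Mazzuoccolo and Tarsi [7] used a similar calculus for flows.

**Planar graphs and flows.** The *circular flow number* $\Phi_c(G)$ is the least $r$ such that some orientation of $G$ carries a circulation with all values in $[1,r-1]$.

**Theorem 1.6** (Section 5). *Let $r=(3+\sqrt5)/2$. Deciding $\chi_c(G)\le r$ and deciding $\Phi_c(G)\le r$ are both W[1]-hard parameterized by treewidth, even for planar graphs $G$.*

### 1.2 General Graphs

The following bound comes from an algorithm for graph homomorphism.

**Theorem 1.7** (Rzążewski [20]). *The existence of a $(p,q)$-coloring can be decided in time $(2q)^n(n+p)^{O(1)}$.*

Another simple algorithm takes time roughly $\lceil p/q\rceil^n$; see Lemma 6.1. Both bounds are $n^{\Omega(n)}$ if $p\approx n$ and $q\approx\sqrt n$. The announced 3-SAT algorithms save a factor of about $\sqrt{\log n}$ in the exponent (see [1]), so an encoding with $\log n$ bits per vertex would still leave an exponent of at least about $n\sqrt{\log n}$. We reduce the base in Theorem 1.7 exponentially, without any assumption.

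**Theorem 1.8** (Section 6). *The existence of a $(p,q)$-coloring can be decided in time $(C\log 2q)^n p^{O(1)}$ for an absolute constant $C$. Hence $\chi_c$ can be computed in time $2^{O(n\log\log n)}$.*

Whether time $2^{O(n)}$ is possible remains open.

### 1.3 Organization of the Paper

Section 2 fixes notation, and Section 3 builds the rotation gadgets. Section 4 proves the two main theorems. Planar graphs and flows are treated in Section 5, and general graphs in Section 6. Statements marked with $(\star)$ are proved in Section 7.

## 2 Preliminaries

Logarithms are to base $2$. We use the standard notions of tree decomposition and path decomposition.

**The circle.** Colors are elements of $C_r=\mathbb R/r\mathbb Z$, and $\|x\|$ is the distance of $x$ from $0$ in $C_r$. The *arc* $[\alpha,\beta]$ is the image in $C_r$ of the real interval with these ends. We write
$$N_e=\{x:\|x\|\le e\}\qquad\text{and}\qquad F_d=\{x:\|x\|\ge d\}.$$
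So $\varphi\colon V(G)\to C_r$ is an $r$-coloring if $\varphi(v)-\varphi(u)\in F_1$ for every edge $uv$. Rotations and reflections preserve this property. For sets $A,B$ we let $A+B=\{a+b:a\in A,\ b\in B\}$.

**The hypothesis.** The *primal graph* of a formula joins two variables if they occur in a common clause. PWSETH [14] states that for no $\varepsilon>0$ can a 3-CNF formula $\psi$, given with a path decomposition of width $w$ of its primal graph, be tested for satisfiability in time $(2-\varepsilon)^w|\psi|^{O(1)}$.

**Rational approximations.** An irrational $r$ is *not a Liouville number* if, for some $\mu$, we have $|r-a/b|\ge b^{-\mu}$ for all integers $a$ and $b\ge2$. This property passes from $r$ to $1/r$. We call a positive integer $p$ *good* if some $q$ coprime to $p$ satisfies $|p-qr|<r/p$.

**Observation 2.1.** *For tame $r>2$ there is a $\mu$ such that, for all large $P$, the interval $[P,P^\mu]$ contains a good integer. It can be found in time polynomial in $P$.*

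*Proof.* The continued fraction convergents $q_i/p_i$ of $1/r$ satisfy $|1/r-q_i/p_i|<1/(p_ip_{i+1})$. So every $p_i$ is good. Since $1/r$ is not a Liouville number, there is a $\mu$ with $p_{i+1}<p_i^\mu$ whenever $p_i\ge2$. Hence the first $p_i\ge P$ is at most $P^\mu$. A pair $(p,q)$ can be tested by comparing $r$ with two fractions, so exhaustive search takes polynomial time. ∎

## 3 Gadgets for an Irrational Circumference

The aim of this section is to express, approximately, any constraint on the difference of two colors by a graph of constant pathwidth. We fix an irrational $r>2$. All constants may depend on $r$, and claims about running time assume that $r$ is tame.

A *plain gadget* is a graph with two *terminals* $x,y$. It *realizes* $A\subseteq C_r$ if a coloring $\varphi$ of the terminals extends to an $r$-coloring exactly when $\varphi(y)-\varphi(x)\in A$. For example, an edge realizes $F_1$. The *width* of a gadget is the pathwidth of the graph that remains after deleting its terminals.

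Gadgets are composed *in parallel* by identifying their first terminals and identifying their second terminals. They are composed *in series* by identifying the second terminal of each with the first terminal of the next.

**Observation 3.1.** *Parallel composition realizes the intersection of the given sets, series composition realizes their sum, and swapping the terminals turns $A$ into $-A$. Composing any number of gadgets of width at most $w$, all in series or all in parallel, gives width at most $w+2$.*

Our first step is to run Euclid's algorithm on gadgets.

**Lemma 3.2** $(\star)$**.**

1. *For $\rho=r-\lfloor r\rfloor$, some plain gadget realizes $N_\rho$.*
2. *Let $0<e<d\le1$ with $e<r/3$ and $d/e$ irrational. If plain gadgets realize $F_d$ and $N_e$, then plain gadgets realize $F_{d'}$ and $N_{e'}$, where $d'=d-\lfloor d/e\rfloor e$ and $e'=e-\lfloor e/d'\rfloor d'$.*

Since $\rho<1\le\lfloor r\rfloor/2$, we have $\rho<r/3$. So part 2 applies to $(d,e)=(1,\rho)$. The new pair $(d',e')$ meets the same conditions, and $e'<e/2$. Thus $N_e$ is realizable for arbitrarily small $e>0$.

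We now fix some constants. Choose $J$ such that every arc of length $1/8$ contains one of the points $1,\dots,J$. This is possible because $r$ is irrational. Choose $e>0$ such that $N_e$ is realizable and
$$(J+1)e\le\tfrac18,\qquad e<\tfrac{r-2}4 .$$
Let $1+c$ be the smallest multiple of $e$ that exceeds $1$, so $0<c\le e$. Put $U=[1,1+c]$. By Observation 3.1, a plain gadget realizes $F_1\cap N_{1+c}=U\cup(-U)$. We call it the *ring*.

Plain gadgets realize only symmetric sets. To distinguish the two directions, from now on every *gadget* also contains two *reference vertices* $o,o'$. In all compositions the references are shared, and for the width they are deleted along with the terminals.

A gadget *realizes* $A$ if the following holds for every coloring $\varphi$ of $x,y,o,o'$ with $\varphi(o')-\varphi(o)\in U$: it extends to an $r$-coloring exactly when $\varphi(y)-\varphi(x)\in A$. Plain gadgets are gadgets with isolated references, and Observation 3.1 remains true.

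**Lemma 3.3** $(\star)$**.** *Some gadget $S$ realizes $U$.*

A series of $j$ copies of $S$ realizes $[j,j+jc]$, which is the whole circle for large $j$. The next lemma keeps the left end of this arc exact and the length bounded.

**Lemma 3.4.** *For every $j\ge1$ there is a gadget $R_j$ with $O(j)$ vertices and constant width that realizes an arc $[j,j+c_j]$ with $c\le c_j\le\frac12$. It can be built in time polynomial in $j$.*

*Proof.* We first build, for each $j$, a gadget $W_j$ of size bounded by a constant. It will realize an arc that contains $[j,j+c]$ and is contained in $[j-\frac12,j+\frac12]$.

Pick $i\le J$ with $i\equiv j-\eta\pmod r$ for some $\eta\in[0,\frac18]$. Let $b$ be the smallest multiple of $e$ that is at least $\frac14$. Let $W_j$ be the series of $i$ copies of $S$ and $b/e$ gadgets for $N_e$. It realizes
$$[\,j-\eta-b,\ j-\eta+ic+b\,].$$
The left end lies between $j-\frac38-e$ and $j$. The right end lies between $j+c$ and $j+\frac14+(J+1)e$. So $W_j$ is as required.

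Let $R_1=S$. We obtain $R_{j+1}$ by composing $R_j$ and $S$ in series, and then composing the result with $W_{j+1}$ in parallel. The series realizes $[j+1,\,j+1+c_j+c]$. This arc and the arc of $W_{j+1}$ lie in a common real interval of length at most $1+c<r$, so they intersect as real intervals do. The intersection starts at $j+1$ and has length between $c$ and $\frac12$.

Unrolled, $R_j$ consists of vertices $x=z_0,z_1,\dots,z_j=y$, a copy of $S$ from $z_{i-1}$ to $z_i$ for each $i\ge1$, and a copy of $W_i$ from $x$ to $z_i$ for each $i\ge2$. After deleting the terminals and references, take for each $i$ a bag with the remaining vertices of these two copies. These bags form a path decomposition of constant width. ∎

Now we use a rational approximation of $r$. The size of the following gadget is linear in its precision, which is essential for Theorem 1.5.

**Lemma 3.5.** *There is a constant $C_0$ with the following property. For every good $p\ge C_0$ and all reals $\alpha\le\beta\le\alpha+r$, some gadget with $O(p)$ vertices and constant width realizes an arc $[\alpha',\beta']$ with*
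$$\alpha-C_0/p\le\alpha'\le\alpha\qquad\text{and}\qquad\beta\le\beta'\le\beta+C_0/p .$$
*If $\alpha$ and $\beta$ are given as rational multiples of $r$, it can be built in time polynomial in $p$ and the length of their encoding.*

*Proof.* Let $\theta=r/p$, and let $q$ be coprime to $p$ with $|p-qr|<\theta$. For $1\le j\le p$ we have
$$|j-jq\theta|=\tfrac jp\,|p-qr|<\theta .$$
Given a real $\gamma$, choose the integer $a$ with $\gamma-2\theta<a\theta\le\gamma-\theta$. Then choose $j\in\{1,\dots,p\}$ with $jq\equiv a\pmod p$. As $jq\theta\equiv a\theta\pmod r$, the integer $j$ is congruent modulo $r$ to a real in $(\gamma-3\theta,\gamma)$.

Assume that $p$ is so large that $6\theta\le c/2$. First suppose $\beta-\alpha\le c/2$. Taking $\gamma=\alpha$ and $\gamma=-\beta$, we get $j,j'\le p$ with $j\equiv\alpha'$ and $j'\equiv-\beta'$ modulo $r$, where
$$\alpha-3\theta<\alpha'<\alpha\qquad\text{and}\qquad\beta<\beta'<\beta+3\theta .$$
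Swap the terminals of $R_{j'}$ and compose it in parallel with $R_j$. The result realizes $[\alpha',\alpha'+c_j]\cap[\beta'-c_{j'},\beta']$. Both arcs lie within distance $\frac12$ of $\alpha'$, and $\beta'-\alpha'\le c\le\min\{c_j,c_{j'}\}$. So the intersection is $[\alpha',\beta']$.

In general, let $m=\lceil2r/c\rceil$. Apply the first case to $[\alpha/m,\beta/m]$ and compose $m$ copies in series. Each end is then off by at most $3m\theta=O(1/p)$. ∎

**Corollary 3.6.** *Let $p\ge C_0$ be good, let $A\subseteq\mathbb Z_M$ be nonempty, and let $\sigma=r/M$. Some gadget with $O(|A|p)$ vertices and constant width realizes a set that contains $\sigma A$ and is contained in $\sigma A+N_{C_0/p}$.*

*Proof.* Let $a_1<\dots<a_h$ be the elements of $A$ in $[0,M)$, and put $a_{h+1}=a_1+M$. The arc $[\sigma a_{i+1},\,\sigma a_i+r]$ is the complement of the open gap between $\sigma a_i$ and $\sigma a_{i+1}$. Apply Lemma 3.5 to these $h$ arcs and compose the gadgets in parallel. Every point of $\sigma A$ lies in all the arcs. A point at distance more than $C_0/p$ from $\sigma A$ lies in some gap and is excluded by the gadget of that gap. ∎

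## 4 Circular Coloring with Parameter Treewidth

Here we prove Theorems 1.4 and 1.5. Both reductions pass through a variant of periodic event scheduling, whose parameterized complexity was studied by Lindner and Reisch [15].

> **Difference CSP**
>
> *Input:* A modulus $M\ge2$, a set of variables containing an *origin* $v_0$, and constraints $(u,v,A)$ with $u\ne v$. Each $A\subseteq\mathbb Z_M$ is given as a sum $A_1+\dots+A_m$ of explicitly listed nonempty sets. Every variable $v\ne v_0$ occurs in a constraint of the form $(v_0,v,A)$.
>
> *Question:* Is there a map $g$ from the variables to $\mathbb Z_M$ with $g(v_0)=0$ and $g(v)-g(u)\in A$ for every constraint?

The *size* $s\ge1$ of an instance is the total number of listed elements. Its *constraint graph* has an edge $uv$ for each constraint $(u,v,A)$.

**Lemma 4.1.** *For every irrational $r>2$ there is a constant $C$ with the following property. Given an instance of Difference CSP and a good $p\ge CMs$, there is a graph $G$ with at most $Csp$ vertices that is $r$-colorable if and only if the instance has a solution.*

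*A tree or path decomposition of width $t$ of the constraint graph yields one of width at most $t+C$ of $G$. For tame $r$, the construction takes time polynomial in $p$ and the input length.*

*Proof.* *Construction:* Take one vertex for each variable, and add two references $o,o'$ joined by a ring. For each constraint $(u,v,A_1+\dots+A_m)$, compose in series the gadgets of Corollary 3.6 for $A_1,\dots,A_m$. Insert this series with terminals $u,v$.

Let $\sigma=r/M$. The inserted gadget realizes a set that contains $\sigma A$ and whose points are all within distance $sC_0/p$ of $\sigma A$. For large enough $C$, this distance is less than $\sigma/4$.

The graph has $O(sp)$ vertices. To obtain its decomposition, add $o,o'$ and the ring to every bag. For each constraint, insert next to a bag containing $u$ and $v$ a sequence of copies of that bag. Extend these copies by the bags of a constant-width path decomposition of the gadget's inner vertices.

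$(\Leftarrow)$ Given a solution $g$, color each variable $v$ with $\sigma g(v)$, and color $o,o'$ with $0,1$. This coloring extends to the ring and to every gadget.

$(\Rightarrow)$ Let $\varphi$ be an $r$-coloring of $G$. Because of the ring, we may reflect $\varphi$ so that $\varphi(o')-\varphi(o)\in U$. We rotate it so that $\varphi(v_0)=0$. Each other variable $v$ shares a constraint with $v_0$. Hence $\varphi(v)$ is at distance less than $\sigma/4$ from $\sigma g(v)$ for some $g(v)\in\mathbb Z_M$.

Consider a constraint $(u,v,A)$. The point $\sigma(g(v)-g(u))$ is at distance less than $3\sigma/4$ from $\sigma A$. Distinct multiples of $\sigma$ are at distance at least $\sigma$, so $g(v)-g(u)\in A$. ∎

*Proof of Theorem 1.4.* Consider a List Coloring instance with nonempty lists $L(v)\subseteq\{1,\dots,h\}$, where $h$ is at most the input length. Let $M=h+1$. Add an origin $v_0$, a constraint $(v_0,v,L(v))$ for every vertex $v$, and a constraint $(u,v,\mathbb Z_M\setminus\{0\})$ for every edge $uv$.

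The solutions of this instance are exactly the list colorings, and the widths grow by at most one. Observation 2.1 supplies a good $p\ge CMs$ of polynomial magnitude. Now apply Lemma 4.1 and Theorem 1.2. ∎

This reduction does not give the right exponent, because every listed value costs $\Theta(p)$ vertices. For a tight bound, a graph with about $p$ vertices has to store about $\log p$ bits in each vertex of a bag. Like Lampis [14], we pack many Boolean variables into one variable with a large domain. Sums of small sets then give cheap access to the individual bits.

**Lemma 4.2.** *Let $\psi$ be a 3-CNF formula with $L$ variables and clauses in total, given with a path decomposition of width $w$ of its primal graph. For every $b\ge2$, one can compute in polynomial time an equivalent instance of Difference CSP with modulus $M=4\cdot2^b$ and size $O(Lb)$, together with a path decomposition of its constraint graph of width at most $\lceil(w+1)/b\rceil+2$.*

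*Proof.* We may assume that the first bag is empty and that consecutive bags differ by one variable. Repeating literals if necessary, every clause has exactly three literals. The variables of a clause form a clique in the primal graph, so we can assign the clause to a bag that contains them.

Consider $\lceil(w+1)/b\rceil$ *registers* of $b$ bits each, and call these bit positions *slots*. Going from left to right, give each newly introduced variable a slot that is not occupied by another variable of its bag. Put $B=2^b$ and
$$Q=\sum_{0\le i<b}\{0,2^i\}=\{0,\dots,B-1\},\qquad Q_i=\sum_{0\le i'<b,\ i'\ne i}\{0,2^{i'}\}.$$
Thus $Q_i$ consists of the members of $Q$ whose bit $i$ is zero.

*Construction:* We scan the bags and maintain one *current* CSP variable per register. Initially these are new variables $x$, each with the constraint $(v_0,x,Q)$.

- Suppose a variable of $\psi$ is introduced and its slot is bit $i$ of a register with current variable $x$. Create variables $y,x'$ with the constraints
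$$(v_0,y,Q_i),\quad(v_0,x',Q),\quad(y,x,\{0,2^i\}),\quad(y,x',\{0,2^i\}).$$
Then make $x'$ current in place of $x$.
- Next, for each clause assigned to the present bag, create a variable $z$ with the constraint $(v_0,z,\{B,2B,3B\})$. For $j\in\{1,2,3\}$, suppose the $j$-th literal is false exactly if bit $i$ of the current variable $x$ equals $a$. Add the constraint $(z,x,Q_i+T)$, where
$$T=\{a'2^i-j'B\ :\ j'\in\{1,2,3\},\ a'\in\{0,1\},\ (j',a')\ne(j,a)\}.$$

The constraints of the first kind can be met by some $y$ exactly if $x$ and $x'$ agree in all bits other than $i$. So the bit in a slot never changes while a variable of $\psi$ occupies it, and it can be chosen freely when that variable is introduced.

For the second kind, note that $x\in Q$ and $z\in\{B,2B,3B\}$ are both determined by $x-z$ modulo $4B$. Hence the constraint is violated exactly if $z=jB$ and the $j$-th literal is false. A suitable value of $z$ therefore exists if and only if the clause is satisfied. This shows that the two instances are equivalent.

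There are $O(L)$ constraints, each listing $O(b)$ elements. For the path decomposition, use one bag per step. It contains $v_0$, the current variables, and the at most two variables created in that step. ∎

*Proof of Theorem 1.5.* For the algorithm, find the largest fraction $p/q\le r$ with $p\le n$ and test for a $(p,q)$-coloring by dynamic programming. By Theorem 1.1, this is correct.

For the lower bound, suppose some algorithm runs in time $f(t)\,n^{(1-\varepsilon)t+c_0}$ with $0<\varepsilon<1$. Let $\psi$, $L$ and $w$ be as in Lemma 4.2. We use a small constant $\delta\in(0,\frac1{10})$, to be fixed below, and a constant $P_0$ that is large in terms of $\delta$ and $r$. Put
$$P=\big\lceil\max\{P_0,\ L^{1/\delta},\ 2^{\delta w}\}\big\rceil .$$
By Observation 2.1 we find a good $p\in[P,P^\mu]$. Apply Lemma 4.2 with
$$b=\lfloor(1-2\delta)\log p\rfloor\ge(1-3\delta)\log p .$$
The resulting instance has $M\le4p^{1-2\delta}$ and $s=O(p^\delta\log p)$, so $CMs\le p$.

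Lemma 4.1 now gives an equivalent graph with $n\le p^{1+2\delta}$ vertices and a path decomposition of width $t\le w/b+C_1$. Here $C_1$ depends only on $r$. Since $b\ge(1-3\delta)\delta w$, the width $t$ is bounded by a constant, and so is $f(t)$.

Including the construction, we decide $\psi$ in time
$$O\Big(2^{(1-\varepsilon)\frac{1+2\delta}{1-3\delta}\,w}\cdot p^{C_2}\cdot|\psi|^{O(1)}\Big),$$
where $C_2$ does not depend on $\delta$. Finally, $p\le P^\mu=O(L^{\mu/\delta}\,2^{\delta\mu w})$. For sufficiently small $\delta$, the total time is at most $2^{(1-\varepsilon/2)w}|\psi|^{O(1)}$. This contradicts PWSETH. ∎

## 5 Planar Graphs and Flows

The shared reference vertices destroy planarity, so in this section we use only plain gadgets. We start from Circulating Orientation. Its input is a graph whose edges have nonnegative integer capacities, written in unary. The task is to orient the edges so that, at every vertex, the incoming and outgoing capacities have the same sum.

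**Theorem 5.1** (Jansen et al. [13]). *Circulating Orientation is W[1]-hard parameterized by pathwidth, even on planar graphs.*

We also use two facts about a connected plane graph $G$ and its dual $G^*$. Their treewidths differ by at most one [6]. If $G$ has no loops, then $\chi_c(G)=\Phi_c(G^*)$ [8].

*Proof of Theorem 1.6.* We have $r=2+\rho$, where $\rho=(\sqrt5-1)/2$ satisfies $1-\rho=\rho^2$. Applying Lemma 3.2 a total of $i$ times therefore gives $(d,e)=(\rho^{2i},\rho^{2i+1})$, and every quotient in that lemma equals $1$.

By the constructions in Section 7, the first gadgets are an edge and a path of length two. In each round, the gadget for $F_{d'}$ is a series of the two old gadgets. The gadget for $N_{e'}$ consists of three gadgets for $N_e$ and two for $F_{d'}$, placed on the sides of a triangle. So all these gadgets are two-terminal series-parallel, and after $i$ rounds they have at most $2\cdot7^i$ edges. Consequently, for any $K$ we can build in time $K^{O(1)}$ a series-parallel gadget for some $N_e$ with $1/e>K$ and $1/e=O(K)$.

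*Construction:* Let $H$ be a plane instance of Circulating Orientation. Delete the edges of capacity $0$, and glue the components together by identifying one vertex from each. This affects neither the answer nor planarity, and it does not increase the treewidth. If $H$ has a bridge, the answer is no. So we may assume that $H^*$ has no loops.

Let $1/\sigma$ be one more than the total capacity, and choose $e<\sigma/|E(H)|$ as above. For an edge of capacity $\kappa$, put $\alpha=\kappa\sigma\in(e,1)$. Compose the following two gadgets in parallel:

- a series of $\lceil\alpha/e\rceil$ gadgets for $N_e$;
- a series of one edge and $\lceil(1-\alpha)/e\rceil$ gadgets for $N_e$.

The result realizes a set $N_{\alpha''}\cap F_{\alpha'}$ with $\alpha-e<\alpha'\le\alpha\le\alpha''<\alpha+e$. Substitute it for the corresponding edge of $H^*$. The resulting graph $G$ is planar, has polynomial size, and has treewidth at most $\max\{2,\operatorname{tw}(H)+1\}$. We claim that $H$ has a circulating orientation if and only if $G$ is $r$-colorable.

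$(\Rightarrow)$ A circulating orientation is an integer circulation in a plane graph. Hence the faces have integer potentials whose difference across each edge is plus or minus its capacity. Multiplied by $\sigma$, these potentials color $H^*$, and this coloring extends to all gadgets.

$(\Leftarrow)$ Let $\varphi$ be an $r$-coloring of $G$. Orient each edge of $H$ so that the color of its left face minus the color of its right face is within $e$ of $\kappa\sigma$. Let $\Delta$ be the outgoing minus the incoming capacity at some vertex. The color differences around this vertex sum to zero in $C_r$, so $\|\sigma\Delta\|\le e|E(H)|<\sigma$. As $|\sigma\Delta|<1<r/2$, we get $|\Delta|<1$, and hence $\Delta=0$.

For flows, pass from $G$ to $G^*$. To obtain a simple graph, subdivide every edge twice. This does not change $\Phi_c$ and keeps the treewidth bounded in terms of $\operatorname{tw}(H)$. ∎

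## 6 Circular Coloring of General Graphs

We now prove Theorem 1.8. Let $k=\lfloor p/q\rfloor$. For $0\le i<k$, *window* $i$ is the set of colors $\{iq,\dots,(i+1)q-1\}$. The *blocks* are the $k$ windows together with the set of the fewer than $q$ remaining colors. The following fact is folklore.

**Lemma 6.1.** *Suppose every vertex has a prescribed block, and some vertices have a prescribed color. Then one can decide in polynomial time whether some $(p,q)$-coloring respects these prescriptions.*

*Proof.* Reject if two adjacent vertices have the same block. Otherwise, an edge $uv$ with $u$ in the earlier block requires $q\le g(v)-g(u)\le p-q$. Together with the prescriptions, this is a system of integer difference constraints, which the Bellman–Ford algorithm solves. ∎

*Proof of Theorem 1.8.* Let $\ell=\lceil\log2q\rceil$. If $k\le\ell$, try all of the at most $(\ell+1)^n$ assignments of blocks. So assume $k>\ell$.

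Call a window *light* in a coloring if at most $n/\ell$ vertices have their color in it. Every coloring has fewer than $\ell$ windows that are not light. After a rotation we may therefore assume that window $0$ is light. Consecutive light windows then have indices differing by at most $\ell$, and at most $\ell$ blocks follow the last light window.

The *content* of a window is the partial coloring formed by the vertices whose colors lie in it. A light window has at most $2^nq^{n/\ell}\le4^n$ possible contents. We try every proper light content $g_0$ for window $0$.

A *state* $(i,X,g)$ consists of a window $i$, a set $X\subseteq V(G)$, and a light content $g$ for window $i$. It is *valid* if $G[X]$ has a $(p,q)$-coloring that uses only colors below $(i+1)q$ and has contents $g_0$ and $g$ in windows $0$ and $i$. We start from the valid state $(0,\operatorname{dom}g_0,g_0)$.

From a reached state $(i,X,g)$, we try to move to every state $(i',X',g')$ with $i<i'\le i+\ell$, $X\subseteq X'$ and $\operatorname{dom}g'\subseteq X'\setminus X$. To do so, we enumerate the at most $\ell^n$ ways to distribute
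$$Y=X'\setminus(X\cup\operatorname{dom}g')$$
over the windows strictly between $i$ and $i'$. For each of them, we apply Lemma 6.1 to the subgraph induced by $Y$ and the vertices colored by $g_0$, $g$ and $g'$. The move is allowed if one of these tests succeeds.

The vertices of $X$ that are left out of the test have colors in $[q,iq)$, while all vertices of $X'\setminus X$ have colors in $[(i+1)q,p)$. Two such colors never conflict. Hence every reached state is valid.

From a reached state with $i\ge k-\ell$, we also try to finish. We distribute $V(G)\setminus X$ over the at most $\ell$ remaining blocks and apply the same test. Success yields a $(p,q)$-coloring of $G$. Conversely, the light windows of any $(p,q)$-coloring define a successful sequence of moves.

There are at most $4^n$ choices of $g_0$ and at most $k\cdot8^n$ states. Each pair of states needs at most $\ell^n$ tests. So the total time is $(C\log2q)^np^{O(1)}$. By Theorem 1.1, running this algorithm for all $p,q\le n$ computes $\chi_c(G)$. ∎

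## 7 Details for the Gadgets

We supply the two proofs deferred from Section 3. In the first one, $\lambda$ denotes the distance between the colors of the terminals.

*Proof of Lemma 3.2.* For part 1, let $k=\lfloor r\rfloor\ge2$, and join both terminals to all vertices of a clique of size $k-1$.

Consider an $r$-coloring of this gadget. If $\lambda\ge1$, there are $k+1$ points at pairwise distance at least $1$, which is impossible since $r<k+1$. So $\lambda<1$, and the whole clique lies on the longer arc between the terminals. It cuts this arc into $k$ pieces of length at least $1$. Thus $r-\lambda\ge k$, that is, $\lambda\le\rho$. Conversely, if $\lambda\le\rho$, we can place the clique at unit steps along the longer arc.

For part 2, the set $F_{d'}$ is the sum of $F_d$ and $\lfloor d/e\rfloor$ copies of $N_e$. So it is realized by a series composition.

To realize $N_{e'}$, let $j=\lfloor e/d'\rfloor\ge1$ and take vertices $x,y,z_1,\dots,z_j$. Join every pair of them by a gadget for $N_e$. Join every pair except $\{x,y\}$ by a gadget for $F_{d'}$ as well.

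Consider an $r$-coloring, and represent the colors of these $j+2$ vertices by reals within distance $e$ of the color of $x$. Two of the reals differ by at most $2e<r-e$. Their distance on the circle is at most $e$, so they differ by at most $e$. Hence all of them lie in an interval of length $e$, and their differences equal their distances on the circle.

If $\lambda\ge d'$, the points span a length of at least $(j+1)d'>e$, which is impossible. So $\lambda<d'$, and no $z_i$ lies between $x$ and $y$. The points then span a length of at least $\lambda+jd'$. Therefore $\lambda\le e-jd'=e'$. Conversely, if $\lambda\le e'$, we can place $z_1,\dots,z_j$ beyond $y$ at steps of length $d'$. ∎

*Proof of Lemma 3.3.* Let $m=\lceil r/e\rceil$. Take pairs of vertices $(x_0,y_0),\dots,(x_m,y_m)$, where $(x_0,y_0)=(o,o')$ and $(x_m,y_m)=(x,y)$. For each $i\ge1$, join $x_i$ and $y_i$ by a ring. Also join $x_{i-1}$ to $x_i$, and $y_{i-1}$ to $y_i$, by gadgets for $N_e$.

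Let $\varphi$ be an $r$-coloring with $\varphi(o')-\varphi(o)\in U$. Every difference $\varphi(y_i)-\varphi(x_i)$ lies in $U\cup(-U)$, and consecutive differences are at distance at most $2e$. The arcs $U$ and $-U$ are at distance $\min\{2,\,r-2-2c\}>2e$. So all the differences lie in $U$, including $\varphi(y)-\varphi(x)$.

Conversely, suppose both end pairs are colored with differences in $U$. Represent their colors by reals $\xi_0,\ \xi_0+u_0$ and $\xi_m,\ \xi_m+u_m$, where $|\xi_m-\xi_0|\le r/2$ and $u_0,u_m\in[1,1+c]$. Interpolate $\xi_i$ and $u_i$ linearly, and color $x_i$ with $\xi_i$ and $y_i$ with $\xi_i+u_i$. Every difference $u_i$ lies in $U$, and in each step both colors move by at most $(r/2+c)/m\le e$. Hence the coloring extends to all gadgets. ∎

## References

1. J. Alman, B. Li, N. Pant, K. Pratt, R. Williams. Finding hypercliques faster than brute force. arXiv:2611.05082, 2026.
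2. A. Björklund, T. Husfeldt, M. Koivisto. Set partitioning via inclusion-exclusion. *SIAM J. Comput.* 39, 2009.
3. H. L. Bodlaender, C. Groenland, H. Jacob, M. Pilipczuk, M. Pilipczuk. On the complexity of problems on tree-structured graphs. *IPEC* 2022.
4. H. L. Bodlaender, C. Groenland, J. Nederlof, C. M. F. Swennenhuis. Parameterized problems complete for nondeterministic FPT time and logarithmic space. *FOCS* 2021.
5. J. A. Bondy, P. Hell. A note on the star chromatic number. *J. Graph Theory* 14, 1990.
6. V. Bouchitté, F. Mazoit, I. Todinca. Chordal embeddings of planar graphs. *Discrete Math.* 273, 2003.
7. L. Esperet, G. Mazzuoccolo, M. Tarsi. The structure of graphs with circular flow number 5 or more, and the complexity of their recognition problem. *J. Comb.* 7, 2016.
8. L. A. Goddyn, M. Tarsi, C.-Q. Zhang. On $(k,d)$-colorings and fractional nowhere-zero flows. *J. Graph Theory* 28, 1998.
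9. J. Greilhuber, D. Marx, G. Osipov, M. Piecyk, P. Rzążewski, S. Živný. Tight algorithms for conservative finite-valued CSPs parameterized by treewidth. arXiv:2611.16729, 2026.
10. D. R. Guichard. Acyclic graph coloring and the complexity of the star chromatic number. *J. Graph Theory* 17, 1993.
11. T. A. Hartmann, D. Marx. Independence and domination on bounded-treewidth graphs: integer, rational, and irrational distances. arXiv:2606.04572, 2026.
12. H. Hatami, R. Tusserkani. On the complexity of the circular chromatic number. *J. Graph Theory* 47, 2004.
13. B. M. P. Jansen, L. Khazaliya, P. Kindermann, G. Liotta, F. Montecchiani, K. Simonov. Upward and orthogonal planarity are W[1]-hard parameterized by treewidth. *Graph Drawing* 2023.
14. M. Lampis. The primal pathwidth SETH. *SODA* 2025.
15. N. Lindner, J. Reisch. An analysis of the parameterized complexity of periodic timetabling. *J. Sched.* 25, 2022.
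16. K. Mahler. On the approximation of $\pi$. *Indag. Math.* 15, 1953.
17. K. Okrasa, P. Rzążewski. Fine-grained complexity of the graph homomorphism problem for bounded-treewidth graphs. *SIAM J. Comput.* 50, 2021.
18. OpenAI. The exponential time hypothesis is false. Preprint, October 2026.
19. Z. Pan, X. Zhu. Density of the circular chromatic numbers of series-parallel graphs. *J. Graph Theory* 46, 2004.
20. P. Rzążewski. Exact algorithm for graph homomorphism and locally injective graph homomorphism. *Inf. Process. Lett.* 114, 2014.
21. A. Vince. Star chromatic number. *J. Graph Theory* 12, 1988.
22. X. Zhu. Circular chromatic number: a survey. *Discrete Math.* 229, 2001.
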